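# A short proof that analytic cocycles with top Lyapunov exponent $-\infty$ are nilpotent

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sadel and Xu proved that an analytic linear cocycle with top Lyapunov exponent $-\infty$ is nilpotent, and gave a sharp bound on the nilpotency degree. We give a short, self-contained proof of their theorem in its full generality. One linear relation among the first few iterates shows that a non-nilpotent analytic cocycle is bounded below, at every point, by a nonzero analytic scalar cocycle. The scalar case follows from Rolle's theorem.

## 1. Introduction

Let $X$ be a compact, connected, real-analytic manifold. Let $f:X\to X$ and $A:X\to\mathbb C^{d\times d}$ be real-analytic maps. Put
$$
A_0=I,\qquad A_n(x)=A(f^{n-1}x)\cdots A(fx)A(x),\qquad r=\max_{x\in X}\operatorname{rank}A(x).
$$
Let $\mu$ be an $f$-invariant Borel probability measure that has a continuous density in every analytic chart. The top Lyapunov exponent is
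$$
L_1(f,A)=\lim_{n\to\infty}\frac1n\int_X\log\|A_n\|\,d\mu\ \in[-\infty,\infty),
$$
where the limit exists by subadditivity. We use the Euclidean norm for vectors and the operator norm for matrices. The map $f$ need not be invertible or ergodic, and $\mu$ need not have full support.

**Theorem 1** (Sadel–Xu [4, Theorem 1]). *If $L_1(f,A)=-\infty$, then $r\le d-1$ and $A_{r+1}(x)=0$ for every $x\in X$.*

A constant nilpotent Jordan block shows that the index $r+1$ is optimal.

### Previous proofs

We know of two earlier proofs. That of Sadel and Xu [4] has four steps.

1. The Weierstrass preparation theorem shows that $\log|g|$ is integrable for every analytic $g\not\equiv0$.
2. Cocycles of rank one are handled by a factorization and an exact formula for $L_1$.
3. The general case is reduced to rank one by passing to an iterate whose rank has stabilized and taking an exterior power.
4. A separate lemma shows that the maximal rank of $A_n$ drops at every step until it stabilizes. This gives the index $r+1$.

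Duarte and Klein [2] independently proved that $L_1=-\infty$ is equivalent to nilpotency for analytic cocycles over ergodic torus translations. They construct a semi-conjugacy to a lower-dimensional cocycle whose determinant is not identically zero.

Sadel and Xu go on to derive normal forms for one-frequency cocycles from Theorem 1. We do not revisit those applications.

### What is new

We replace steps 2–4 by one direct estimate, which involves no measure.

**Proposition 2.** *Suppose that $r=d$ or $A_{r+1}\not\equiv0$. Then there is an analytic function $h:X\to\mathbb C$, $h\not\equiv0$, such that*
$$
\|A_n(x)\|\ \ge\ |h(x)\,h(fx)\cdots h(f^{n-1}x)|\qquad\text{for all }x\in X,\ n\ge1. \tag{1}
$$

Its proof uses only a linear dependence and the triangle inequality. It needs no exterior powers, rank stabilization, invariant subspaces or semi-conjugacy. The sharp index appears because any $r+1$ vectors in the row space of $A(x)$ are dependent.

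Turning a first-order system into a higher-order recurrence with scalar coefficients is the classical cyclic-vector (Krylov) device. Our observation is that the *lowest* nonzero coefficient of this recurrence limits how fast a solution can decay.

Step 1 cannot be avoided, since it is the case $d=1$ of Theorem 1. It is a classical fact, and we prove it by one-variable calculus, without Weierstrass preparation.

**Lemma 3.** *If $h:X\to\mathbb C$ is analytic and $h\not\equiv0$, then $\log|h|\in L^1(\mu)$.*

**Proof of Theorem 1.** If the conclusion fails, Proposition 2 applies. Take logarithms in (1) and integrate. The invariance of $\mu$ and Lemma 3 give
$$
L_1(f,A)\ \ge\ \int_X\log|h|\,d\mu\ >\ -\infty. \qquad\square
$$

In the next two sections we use the identity theorem: since $X$ is connected, an analytic function that is not identically zero has a nonzero Taylor series at every point. In particular, the ring $R$ of analytic functions $X\to\mathbb C$ is an integral domain.

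## 2. Proof of Proposition 2

Multiplying $A$ and $h$ by the same positive constant preserves (1), so we may assume $\|A(x)\|\le1$ for all $x$. If $r=d$, take $h=\det A$. This works because $|\det A_n|\le\|A_n\|^d\le\|A_n\|$.

Otherwise, choose a standard basis row vector $e$ with $eA_{r+1}\not\equiv0$, and put $v_j=eA_j$. Then $\|v_j\|\le1$ and
$$
v_{j+n}(x)=v_j(f^nx)\,A_n(x)\qquad(j,n\ge0). \tag{2}
$$
Since $v_{r+1}\not\equiv0$, it follows from (2) that none of $v_1,\dots,v_{r+1}$ is identically zero.

**A linear relation.** By (2) with $n=1$, the vectors $v_1(x),\dots,v_{r+1}(x)$ lie in the row space of $A(x)$, which has dimension at most $r$. So all minors of order $r+1$ of the matrix with these rows vanish identically. Hence $v_1,\dots,v_{r+1}$ are linearly dependent over the fraction field of $R$. Clear denominators, discard any initial zero coefficients, and multiply by a small positive constant. For some $1\le m\le r+1$ we obtain
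$$
\sum_{j=m}^{r+1}c_jv_j=0,\qquad c_j\in R,\qquad c_m\not\equiv0,\qquad \sum_{j=m}^{r+1}|c_j|\le1\ \text{ on }X. \tag{3}
$$

**The estimate.** Fix $x\in X$ and put
$$
s_n=\sup_{j\ge m+n}\|v_j(x)\|\qquad(n\ge0).
$$
By (2), $s_n\le\|A_n(x)\|$. Evaluate (3) at $f^nx$ and multiply on the right by $A_n(x)$. Using (2) again, we get
$$
|c_m(f^nx)|\,\|v_{m+n}(x)\|=\Big\|\sum_{j=m+1}^{r+1}c_j(f^nx)\,v_{j+n}(x)\Big\|\le s_{n+1}.
$$
Since $s_n=\max\{\|v_{m+n}(x)\|,\,s_{n+1}\}$ and $|c_m|\le1$, this gives $s_{n+1}\ge|c_m(f^nx)|\,s_n$. Therefore
$$
\|A_n(x)\|\ \ge\ s_n\ \ge\ \|v_m(x)\|\prod_{i=0}^{n-1}|c_m(f^ix)|.
$$
Let $a\not\equiv0$ be an entry of $v_m$. Since $|a|\le\|v_m\|\le1$, the function $h=a\,c_m\not\equiv0$ satisfies (1). $\square$

## 3. Proof of Lemma 3

We use induction on the order of a derivative, as in the usual proofs of van der Corput-type estimates (see [1] for that circle of ideas).

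By compactness and the continuity of the density, it suffices to show that $\log|h|$ is Lebesgue integrable on a small coordinate box around any given point $p$. The real part or the imaginary part of $h$ has a nonzero Taylor series at $p$; call that part $u$. Since $|u|\le|h|$ and $h$ is bounded, it suffices to treat $\log|u|$.

Let $k\ge0$ be the degree of the lowest nonzero homogeneous term of this Taylor series. Choose coordinates $(t,y)$ centred at $p$, with $t\in\mathbb R$, so that this term is not identically zero on the $t$-axis. Write $u_j=\partial_t^ju$. Then $u_k(p)\ne0$, so $u_k$ has no zero on some closed box $Q=J\times Y$ around $p$. After multiplying $u$ by a positive constant, we may assume $|u_j|\le1$ on $Q$ for $0\le j\le k$.

We show by downward induction on $j$ that the nonnegative function $\log(1/|u_j|)$ is integrable on $Q$. For $j=k$ it is bounded.

Let $j<k$ and fix $y\in Y$. By Rolle's theorem, $u_i(\cdot,y)$ has at most $k-i$ zeros in $J$ for each $i\le k$. So $J$ splits into at most $k$ intervals on which $u_j(\cdot,y)$ is strictly monotone. Substituting $s=u_j(t,y)$ on each of them gives
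$$
\int_J\frac{|u_{j+1}|}{\sqrt{|u_j|}}\,dt\ \le\ k\int_{-1}^1\frac{ds}{\sqrt{|s|}}=4k. \tag{4}
$$
Now apply $\log w\le w$ with $w=|u_{j+1}|/\sqrt{|u_j|}$. For all but finitely many $t\in J$, we get
$$
\frac12\log\frac1{|u_j|}\ \le\ \log\frac1{|u_{j+1}|}+\frac{|u_{j+1}|}{\sqrt{|u_j|}}.
$$
The first term on the right is integrable on $Q$ by the induction hypothesis. The second is integrable by (4) and Tonelli's theorem. This completes the induction, and the case $j=0$ proves the lemma. $\square$

The proof of Theorem 1 is now complete.

## 4. What else the argument gives

The function $h$ in Proposition 2 does not depend on a measure. Thus the top exponent with respect to *any* $f$-invariant Borel probability measure $\nu$, possibly singular, is at least $\int\log|h|\,d\nu$, with the same $h$ for every $\nu$.

The argument also shows that the scalar case implies the matrix case well beyond the analytic setting.

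**Corollary 4.** *Let $f$ be a measure-preserving map of a probability space $(X,\mu)$. Let $R$ be a unital complex subalgebra of $L^\infty(\mu)$ that is closed under $g\mapsto g\circ f$. The following are equivalent.*

*(a) $\log|g|\in L^1(\mu)$ for every nonzero $g\in R$.*

*(b) For every $d$ and every $A\in R^{d\times d}$ with $L_1(f,A)=-\infty$, the number $r=\operatorname{ess\,sup}\operatorname{rank}A$ is at most $d-1$, and $A_{r+1}=0$ almost everywhere.*

*Proof.* Statement (a) is the case $d=1$ of (b). Conversely, assume (a). Nonzero elements of $R$ are then nonzero almost everywhere, so $R$ is an integral domain. Section 2 used only that $R$ is a unital algebra of bounded functions, has no zero divisors, and is closed under composition with $f$. Since preimages of null sets under $f$ are null, that proof applies with all identities and inequalities read almost everywhere. So if $r=d$ or $A_{r+1}\neq0$, then (1) holds almost everywhere for some nonzero $h\in R$. Hence $L_1(f,A)\ge\int\log|h|\,d\mu>-\infty$. $\square$

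Here are two examples.

* Section 3 used only that $h$ is smooth and has a nonzero Taylor series at every point. So Theorem 1 holds for cocycles over torus translations, with Haar measure, whose entries lie in a translation-invariant quasianalytic algebra.
* A nonzero bounded holomorphic function on the unit disc has boundary values $g$ with $\log|g|$ integrable on the circle [3, Chapter 17]. So (b) holds for cocycles with entries in $H^\infty$ over the maps $z\mapsto e^{i\theta}z^q$, for integers $q\ge1$, with normalized Lebesgue measure.
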